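\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bx}{\mathbf x}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the nonlinear stability of Gardner breathers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, which can be checked by hand, of Alejo's theorem that Gardner breathers are orbitally stable in $H^2(\R)$. The two long computations of the original proof are removed. $(i)$ The fourth-order equation of the breather follows from a non-resonance property of the Airy equation. $(ii)$ The negative directions of the linearized operator are counted by deforming the breather to a single even profile.
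\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preliminaries}
This note concerns real-valued solutions of the Gardner equation
\begin{equation}\label{GE}
w_t+(w_{xx}+f(w))_x=0,\qquad f(w):=3\mu w^2+w^3,\qquad (t,x)\in\R^2 ,
\end{equation}
where $\mu\in\R$. For $\mu=0$ it is the modified Korteweg--de Vries (mKdV) equation.

By Kato's theory \cite{Ka}, each $w_0\in H^2(\R)$ generates a unique solution $w\in C(\R;H^2)\cap C^1(\R;H^{-1})$. On bounded time intervals this solution depends continuously on $w_0$, and it remains in $H^\infty$ if $w_0\in H^\infty$. The flow preserves the \emph{mass} and the \emph{energy},
\[
M[w]:=\frac12\int_\R w^2,\qquad E[w]:=\int_\R\Big(\frac12w_x^2-\mu w^3-\frac14w^4\Big).
\]
We write $\ip{\cdot}{\cdot}$ for the inner product of $L^2(\R)$ and $\|\cdot\|$ for the norm of $H^2(\R)$.

\subsection{Breathers and their stability}

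\begin{defn}[Gardner breather]
Let $\al,\bt\in\R\setminus\{0\}$ and $x_1,x_2\in\R$. Put
\[
r:=\sqrt{\al^2+\bt^2},\qquad \nu:=\sqrt2\,\mu,\qquad \Delta:=r^2-\nu^2,
\]
and assume $\Delta>0$, that is, $|\mu|<\mu_{\max}:=r/\sqrt2$. With
\[
\theta:=\al(x+\delta t+x_1),\quad \xi:=\bt(x+\ga t+x_2),\quad \delta:=\al^2-3\bt^2,\quad \ga:=3\al^2-\bt^2,
\]
the breather is
\begin{equation}\label{B}
B=B_{\al,\bt,\mu}(t,x;x_1,x_2):=2\sqrt2\,\partial_x\arctan(G/F),
\end{equation}
where
\[
F:=\cosh\xi-\frac{\nu\bt(\al\cos\theta-\bt\sin\theta)}{\al r\sqrt\Delta},\qquad
G:=\frac{\bt r}{\al\sqrt\Delta}\sin\theta-\frac{\nu\bt}{\Delta}e^{\xi}.
\]
\end{defn}

It is known that \eqref{B} solves \eqref{GE}; see \cite{PG,A0}, and \cite{Wa} for $\mu=0$.

The variational approach to such solutions goes back to Lax \cite{Lax} and Maddocks--Sachs \cite{MS}, who treated KdV multi-solitons. Holmer--Perelman--Zworski \cite{HPZ} and Le Coz--Wang \cite{LW} applied it to mKdV multi-solitons. Alejo--Mu\~noz proved that mKdV breathers are stable in $H^2$ \cite{AM}, and later in $H^1$ by means of B\"acklund transformations \cite{AM2}. The $H^2$-stability of Gardner breathers is due to Alejo \cite{A}. Alejo--Cardoso \cite{AC} extended their variational characterization to the Gardner hierarchy.

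\subsection{Main result}
We give a new proof of the main theorem of \cite{A}.

\begin{thm}\label{T}
For $|\mu|<\mu_{\max}$, the breather \eqref{B} is orbitally stable in $H^2(\R)$.
\end{thm}

The quantitative statement, with the same bounds as in \cite{A}, is Theorem \ref{T2}. We keep the Lyapunov functional $\cH$ of \cite{AM,A}. We also keep the use of the mass to control the negative direction, which goes back to Weinstein \cite{We}. The two main steps are done differently.

The first step is to show that $\cH'[B]=0$. In \cite{A,AC} this is obtained by substituting \eqref{B} and simplifying with symbolic software. We make no such substitution. As observed by Lax \cite{Lax}, the gradient of a conserved functional solves the adjoint linearized equation. If $\cH'[B]$ were not zero, its leading term as $x\to-\infty$ would therefore solve the Airy equation, and the dispersion relation excludes this. We have not found this argument in the literature on breathers.

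The second step is to show that $\cH''[B]$ has at most one negative direction. In \cite{A}, the Wronskian of the two kernel elements is computed for all parameters, again with software. Its zeros are then studied, with monotonicity examined in the regimes $\mu\to0$ and $\mu\to\mu_{\max}$, and the oscillation theory of Greenberg \cite{Gr} is applied. Here we use that the kernel always has dimension two, so that the number of negative directions does not depend on the parameters. This idea is taken from \cite{HPZ}, where it is applied to mKdV double solitons. It reduces the count to $\al=\bt=1$, $\mu=0$, where the Wronskian (a special case of the one in \cite{AM}) takes a few lines. The same continuity principle, used on a half-line as in Jacobi's theory of conjugate points, then replaces the oscillation theorem.

The values of the energy and of $\cH$ at the breather are never needed. Apart from textbook analysis, we use only the facts recalled above: the Cauchy theory, the conservation of $M$ and $E$, and that \eqref{B} is a solution.

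\subsection{Organization of this paper}
Section \ref{S2} computes the mass of the breather. Section \ref{S3} proves that the breather is a critical point of $\cH$, and Section \ref{S4} studies the Hessian. Stability is proved in Section \ref{S5}. In Sections \ref{S2}--\ref{S4} we assume $\al,\bt>0$.

\section{A nonlinear identity and the Weinstein condition}\label{S2}

Let $\tau:=F+iG$, so that $B=2\sqrt2\im(\tau_x/\tau)$. We split it as
\begin{equation}\label{tau}
\tau=X+T,\qquad X:=\tfrac12(e^{-\xi}+ae^{\xi}),\qquad
T:=\kappa\big[(\nu\bt+ir^2)\sin\theta-\nu\al\cos\theta\big],
\end{equation}
where $a:=1-2i\nu\bt/\Delta$ and $\kappa:=\bt/(\al r\sqrt\Delta)$. With $m:=\kappa\al\nu$ we have
\begin{equation}\label{half}
F-\frac{\nu\bt}{r^2}G=\cosh\xi+m^2e^\xi-m\cos\theta\ \ge\ \cosh\xi-\tfrac14e^{-\xi}\ \ge\ \tfrac12\cosh\xi .
\end{equation}
Thus $\tau$ stays in a fixed open half-plane, and $|\tau|\ge c\cosh\xi$ with $c>0$. It follows that $B$ is real-analytic, decays exponentially in $x$ with all its derivatives, and depends smoothly on $t$ and the parameters as a Schwartz function of $x$.

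The next two formulas appear in \cite{A}. We verify them directly.

\begin{lem}\label{mass}
One has $\frac12B^2+\mu B=2(\log|\tau|)_{xx}$ and $M[B]=4\bt+2\nu\arctan(2\nu\bt/\Delta)$.
\end{lem}

\begin{proof}
Consider the real quadratic expression $R(\tau):=\re(\bar\tau\tau_{xx}+i\nu\bar\tau\tau_x)-|\tau_x|^2$. We claim that $R(\tau)=0$. First,
\[
R(X)=\bt^2\re a-\tfrac12\nu\bt\im a=\bt^2r^2/\Delta .
\]
Since $T_{xx}=-\al^2T$, the quantity $R(T)$ is constant. Evaluating it at $\theta=0$ gives
\[
R(T)=-\kappa^2\al^2r^4=-\bt^2r^2/\Delta .
\]
The cross terms are
\[
\tfrac12e^{-\xi}\re\big[(\partial_x+\bt)(\partial_x+\bt+i\nu)T\big]
+\tfrac12e^{\xi}\re\big[\bar a(\partial_x-\bt)(\partial_x-\bt+i\nu)T\big].
\]
Now $T=i\kappa(\bt-\partial_x)(\bt+\partial_x-i\nu)\sin\theta$ and $\al^2+(\bt-i\nu)^2=\Delta a$. Hence the two brackets equal
\[
i\kappa r^2\big((\partial_x+\bt)^2+\nu^2\big)\sin\theta
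\qquad\text{and}\qquad i\kappa\Delta|a|^2(\partial_x-\bt)^2\sin\theta .
\]
Both are purely imaginary, and the claim follows.

Write $\tau_x/\tau=\ell+is$, so that $s=B/(2\sqrt2)$. The claim says that $\re(\tau_{xx}/\tau)=\ell^2+s^2+\nu s$. Therefore $(\log|\tau|)_{xx}=\re(\tau_{xx}/\tau)-\ell^2+s^2=2s^2+\nu s$, which is the first formula.

As $x\to\pm\infty$ we have $\ell\to\pm\bt$, so integration gives $M[B]=4\bt-\mu\int B$. Finally, $\tau/|\tau|$ goes from $1$ to $a/|a|$ inside the half-plane given by \eqref{half}. Hence $\int B=-2\sqrt2\arctan(2\nu\bt/\Delta)$.
\end{proof}

\begin{cor}[Weinstein condition]\label{wein}
Let $\Lambda:=\bt\partial_\al+\al\partial_\bt$. Then $\ip{B}{\Lambda B}>0$.
\end{cor}

\begin{proof}
Since $\Lambda\Delta=4\al\bt$,
\[
\ip{B}{\Lambda B}=\Lambda M[B]=4\al+\frac{4\al\nu^2(\Delta-4\bt^2)}{\Delta^2+4\nu^2\bt^2}
=\frac{4\al r^2\Delta}{\Delta^2+4\nu^2\bt^2}>0. \qedhere
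\]
\end{proof}

We also record the behavior of $B$ at $-\infty$. Put $\rho:=e^\xi$. By \eqref{tau}, $B=2\sqrt2\im\partial_x\log(1+2T\rho+a\rho^2)$. So for small $\rho$, uniformly in $\theta$,
\begin{equation}\label{series}
B=\sum_{n\ge1}b_n(\theta)\rho^n,\qquad b_1(\theta)=4\sqrt2\,\kappa r^2(\bt\sin\theta+\al\cos\theta).
\end{equation}
The $b_n$ are trigonometric polynomials, and the series may be differentiated term by term.

Let $B_j:=\partial_{x_j}B$ for $j=1,2$. As $x\to-\infty$, these functions have leading terms $\al b_1'(\theta)\rho$ and $\bt b_1(\theta)\rho$. In particular, $B_1$ and $B_2$ are linearly independent functions of $x$.

\section{Variational characterization and elliptic equation}\label{S3}

Define
\begin{gather*}
I[w]:=\int_\R\Big(\frac12w_{xx}^2-\frac52(2\mu w+w^2)w_x^2+\frac52\mu^2w^4+\frac32\mu w^5+\frac14w^6\Big),\\
\cH[w]:=I[w]+2(\bt^2-\al^2)E[w]+r^4M[w].
\end{gather*}

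\begin{lem}\label{cons}
The functional $\cH$ is conserved along $H^2$ solutions of \eqref{GE}.
\end{lem}

\begin{proof}
By continuous dependence we may assume $w_0\in H^\infty$. The Miura transform \cite{Mi}, $v:=\mu w+\frac12w^2+\frac i{\sqrt2}w_x$, satisfies
\[
v_t+v_{xxx}+6vv_x=\Big(\mu+w+\frac i{\sqrt2}\partial_x\Big)\big(w_t+w_{xxx}+f'(w)w_x\big)=0 .
\]
Thus the KdV energy $\int(\frac12v_x^2-v^3)$ is constant. Its real part is $\mu^2E[w]-\frac12I[w]$, so $I$ is conserved.
\end{proof}

The $L^2$-gradient of $\cH$ is
\begin{equation}\label{J}
\begin{aligned}
J[w]:={}&w_{4x}-2(\bt^2-\al^2)\big(w_{xx}+f(w)\big)+r^4w\\
&+5(2\mu w+w^2)w_{xx}+5(\mu+w)w_x^2+10\mu^2w^3+\tfrac{15}2\mu w^4+\tfrac32w^5 .
\end{aligned}
\end{equation}
Its linear part is
\begin{equation}\label{Linf}
\cL_\infty:=\partial_x^4-2(\bt^2-\al^2)\partial_x^2+r^4=\big((\partial_x+\bt)^2+\al^2\big)\big((\partial_x-\bt)^2+\al^2\big).
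\end{equation}
Its linearization at $B$ is the symmetric operator
\[
\cL z:=z_{4x}+(pz_x)_x+qz,
\]
where, with $V:=f'(B)$,
\[
p:=\tfrac53V-2(\bt^2-\al^2),\qquad q:=r^4+10(\mu+B)B_{xx}+5B_x^2+\tfrac56V^2-2(\bt^2-\al^2)V .
\]

\begin{prop}\label{crit}
Every breather satisfies $J[B]=0$ at all times.
\end{prop}

\begin{proof}
Let $Y:=J[B]$. By Lemma \ref{cons}, $\ip{J[w]}{(w_{xx}+f(w))_x}=0$ for every $w\in H^\infty$. Differentiating this identity at $w=B(t)$ in a direction $z\in C_c^\infty$ gives
\[
-\ip{\cL z}{B_t}+\ip{Y}{(z_{xx}+Vz)_x}=0 .
\]
Since $\cL$ is symmetric and $\cL B_t=Y_t$, this means that
\begin{equation}\label{adj}
Y_t+Y_{xxx}+VY_x=0 .
\end{equation}

By \eqref{series}, $Y=\sum_{n\ge1}Y_n(\theta)\rho^n$ for small $\rho$, where the $Y_n$ are trigonometric polynomials. The first term is $\cL_\infty(b_1\rho)$. It vanishes, because the second factor in \eqref{Linf} annihilates $e^{\pm i\theta}\rho$.

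Suppose that some $Y_n$ is not zero, and take the least such $n$. Then $n\ge2$. Because $\ga\ne\delta$, the variables $\theta$ and $\rho$ are independent coordinates on the $(t,x)$-plane, so we may compare powers of $\rho$ in \eqref{adj}. As $VY_x=O(\rho^{n+1})$, we obtain $(\partial_t+\partial_x^3)(Y_n\rho^n)=0$. Hence every Fourier mode $e^{ij\theta}$ present in $Y_n$ satisfies
\begin{align*}
0&=n\bt\ga+ij\al\delta+(n\bt+ij\al)^3\\
&=n\bt\big[(n^2-1)\bt^2-3(j^2-1)\al^2\big]+ij\al\big[3(n^2-1)\bt^2-(j^2-1)\al^2\big].
\end{align*}
The real part gives $3(j^2-1)\al^2=(n^2-1)\bt^2>0$, so $|j|\ge2$. The imaginary part then equals $8j(j^2-1)\al^3\neq0$, a contradiction.

Thus $Y=0$ for small $\rho$, and by analyticity $Y\equiv0$.
\end{proof}

In particular, $\cH[B]$ does not depend on $t,x_1,x_2$. We now differentiate $J[B]=0$ with respect to the parameters. Since $\Lambda(\bt^2-\al^2)=0$ and $\Lambda r^4=8\al\bt r^2$, we get
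\begin{equation}\label{LB}
\cL B_1=\cL B_2=0,\qquad \cL\Lambda B=-8\al\bt r^2B .
\end{equation}

\section{Spectral properties of the linearized operator}\label{S4}

The Hessian of $\cH$ at $B$ is the quadratic form
\[
\cQ[z]:=\int_\R\big(z_{xx}^2-pz_x^2+qz^2\big),\qquad z\in H^2(\R).
\]
Let $\cQ_\infty$ be the form associated with $\cL_\infty$. It is coercive on $H^2$, since its symbol is $(k^2-r^2)^2+4\bt^2k^2$. The difference $\cQ-\cQ_\infty$ is compact, since it involves only $z$ and $z_x$, with coefficients that vanish at infinity.

The \emph{index} of a form is the largest dimension of a subspace on which it is negative definite. Its \emph{kernel} is that of the associated symmetric bilinear form.

\begin{lem}\label{ker}
If $z\in H^2(0,\infty)$ solves $\cL z=0$ on $(0,\infty)$, then $z$ is a linear combination of $B_1$ and $B_2$. Consequently $\ker\cQ=\operatorname{span}\{B_1,B_2\}$.
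\end{lem}

\begin{proof}
For two solutions $y,z$ of this linear ODE, the expression
\[
y'''z-y''z'+y'z''-yz'''+p(y'z-yz')
\]
is independent of $x$. It defines a nondegenerate skew form on the four-dimensional space of solutions. By the equation, a solution in $H^2(0,\infty)$ belongs to $H^4(0,\infty)$, so it tends to zero at $+\infty$ together with three derivatives. Such solutions therefore form an isotropic subspace, which has dimension at most two. By \eqref{LB} this subspace contains the independent functions $B_1$ and $B_2$. The last assertion follows from uniqueness for the ODE.
\end{proof}

The following principle is standard.

\begin{lem}\label{cont}
Let $\cQ_s$ be bounded quadratic forms on a Hilbert space, depending continuously in norm on a parameter $s$ in a connected space. Suppose that each is the sum of a coercive form and a compact one, and that $d:=\dim\ker\cQ_s$ is constant. Then the index $n(s)$ of $\cQ_s$ is constant.
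\end{lem}

\begin{proof}
By the spectral theorem, $\cQ_{s_0}$ is negative definite on a subspace of finite dimension $n(s_0)$, and coercive on a closed subspace of codimension $n(s_0)+d$. Both properties persist for $s$ near $s_0$. The first gives $n(s)\ge n(s_0)$, and the second gives $n(s)+d\le n(s_0)+d$.
\end{proof}

\begin{prop}\label{index}
For every breather, $\cQ$ has index at most one.
\end{prop}

\begin{proof}
The set of $(\al,\bt,\mu,t,x_1,x_2)$ with $\al,\bt,\Delta>0$ is connected. By Lemmas \ref{ker} and \ref{cont}, it is therefore enough to treat
\[
\al=\bt=1,\qquad \mu=t=x_1=x_2=0 .
\]
Put $D:=\cosh^2x+\sin^2x$, $P:=\cosh x\cos x$ and $S:=\sinh x\sin x$. Then
\[
B=2\sqrt2\,(P-S)/D,\qquad B_1=2\sqrt2\,(P/D)',\qquad B_2=-2\sqrt2\,(S/D)'.
\]

\smallskip
1. \emph{The Wronskian.} We have $P''=-2S$ and $S''=2P$. Let $N:=P^2+S^2=\frac12(\cosh2x+\cos2x)$ and $\omega:=PS'-P'S$. Then $\omega'=2N$ and $\omega(0)=0$, so $2\omega=\sinh2x+\sin2x=D'$. Denoting Wronskian determinants by $W$, we find
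\[
W(D,P,S)=DN'-D'\omega'+D''\omega=DN'.
\]
Therefore
\begin{equation}\label{W}
W(B_1,B_2)=-8\,W(1,P/D,S/D)=-\frac{8\,W(D,P,S)}{D^3}=-\frac{8(\sinh2x-\sin2x)}{D^2},
\end{equation}
which does not vanish for $x>0$.

\smallskip
2. \emph{Positivity on a half-line.} For $0\le s<\infty$, let $\cQ_s$ be the form associated with the breather $B(\cdot+s)$, restricted to $H^2_0(0,\infty)$. Together with the restriction of $\cQ_\infty$, these forms depend continuously in norm on $s\in[0,\infty]$.

Let $0<s<\infty$. By Lemma \ref{ker}, an element of $\ker\cQ_s$ is a combination of $B_1(\cdot+s)$ and $B_2(\cdot+s)$. It vanishes at $0$ together with its derivative, so it is zero by \eqref{W}. Since $\cQ_\infty$ is coercive, Lemma \ref{cont} shows that $\cQ_s\ge0$ for all $s\in(0,\infty]$. Letting $s\to0$, we get $\cQ\ge0$ on $H^2_0(0,\infty)$. As $p$ and $q$ are even, the same holds on $H_0^2(-\infty,0)$. Thus $\cQ[z]\ge0$ whenever $z(0)=z'(0)=0$.

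\smallskip
3. \emph{Conclusion.} Since $S/D=x^2+O(x^4)$, we have $B_2(0)=0\ne B_2'(0)$. If $z(0)=0$, we can therefore arrange that $z'(0)=0$ by subtracting a multiple of $B_2$, and this does not change $\cQ[z]$. So $\cQ\ge0$ on the hyperplane $\{z(0)=0\}$.
\end{proof}

\begin{prop}\label{coer}
There is $\sigma=\sigma(\al,\bt,\mu)>0$ such that, for all $t,x_1,x_2$ and all $z\in H^2(\R)$,
\begin{equation}\label{Coer}
\cQ[z]\ge\sigma\|z\|^2-\sigma^{-1}\big(\ip{z}{B}^2+\ip{z}{B_1}^2+\ip{z}{B_2}^2\big).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{LB} and Corollary \ref{wein}, the decomposition $H^2=\R\Lambda B\oplus B^\perp$ is $\cQ$-orthogonal, and $\cQ[\Lambda B]<0$. Proposition \ref{index} then forces $\cQ\ge0$ on $B^\perp$. If $z\in B^\perp$ and $\cQ[z]=0$, the Cauchy--Schwarz inequality shows that $z$ is $\cQ$-orthogonal to $B^\perp$, and hence $z\in\ker\cQ$. By Lemma \ref{ker},
\begin{equation}\label{strict}
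\cQ[z]>0\quad\text{for every nonzero } z\perp B,B_1,B_2 .
\end{equation}

Up to a translation in $x$, every profile belongs to the compact family
\begin{equation}\label{circle}
t=x_2=0,\qquad x_1\in[0,2\pi/\al].
\end{equation}
Suppose that \eqref{Coer} fails with $\sigma=1/n$ for some $z_n$ with $\|z_n\|=1$ and some shift $x_1^{(n)}$. Along a subsequence, $x_1^{(n)}$ converges and $z_n\rightharpoonup z$ in $H^2$. For the limiting profile we then have $z\perp B,B_1,B_2$ and, by compactness of $\cQ-\cQ_\infty$,
\[
\limsup_n\cQ_\infty[z_n]+(\cQ-\cQ_\infty)[z]\le0 .
\]
Coercivity of $\cQ_\infty$ gives $z\ne0$, and weak lower semicontinuity gives $\cQ[z]\le0$. This contradicts \eqref{strict}.
\end{proof}

\section{Proof of the Main Theorem}\label{S5}

We write $B(t;\bx)$ for $B_{\al,\bt,\mu}(t,\cdot\,;x_1,x_2)$, where $\bx=(x_1,x_2)$.

\begin{thm}[$H^2$-stability of Gardner breathers]\label{T2}
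Let $\al,\bt\in\R\setminus\{0\}$ and $|\mu|<\mu_{\max}$. There are $\eta_0,A_0,K>0$, depending only on $\al,\bt,\mu$, with the following property. Let $\bx^0\in\R^2$, $0<\eta<\eta_0$ and $w_0\in H^2(\R)$ satisfy
\[
\|w_0-B(0;\bx^0)\|\le\eta ,
\]
and let $w$ be the solution of \eqref{GE} with $w(0)=w_0$. Then there is $\bx\in C^1(\R;\R^2)$ such that
\[
\sup_{t\in\R}\|w(t)-B(t;\bx(t))\|\le A_0\eta,\qquad
\sup_{t\in\R}\big(|x_1'(t)|+|x_2'(t)|\big)\le KA_0\eta .
\]
\end{thm}

\begin{proof}
The breather is even in $\al$, and
\[
B_{\al,-\bt,\mu}(t,x;x_1,x_2)=B_{\al,\bt,\mu}(-t,-x;\pi/\al-x_1,-x_2).
\]
Since \eqref{GE} is invariant under $(t,x)\mapsto(-t,-x)$, we may assume $\al,\bt>0$. By the compactness of the family \eqref{circle}, all constants below depend only on $\al,\bt,\mu$.

\smallskip
1. \emph{Choice of the shifts.} Put $z:=w(t)-B(t;\bx)$ and $g_j(t,\bx):=\ip{z}{B_j(t;\bx)}$ for $j=1,2$. The map $g=(g_1,g_2)$ is $C^1$. Both $w$ and $B(\cdot\,;\bx)$ solve \eqref{GE}, so for $\|z\|\le1$ we have
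\begin{align*}
\partial_tg_j&=\ip{z_{xx}+f(B+z)-f(B)}{\partial_xB_j}+\ip{z}{\partial_tB_j}=O(\|z\|),\\
\partial_{x_k}g_j&=-\ip{B_k}{B_j}+O(\|z\|).
\end{align*}
The Gram matrix of $B_1,B_2$ has a uniformly bounded inverse. Hence, for small $\varepsilon\in(0,1]$, the differential equation
\begin{equation}\label{ode}
\bx'=-(\partial_\bx g)^{-1}\partial_tg,\qquad \bx(0)=\bx^0,
\end{equation}
has a continuous right-hand side on the open set $\Omega:=\{(t,\bx):\|z\|<\varepsilon\}$. For $\eta<\varepsilon$, let $\bx(t)$ be a maximal solution in $\Omega$. Along it $g$ is constant, and so
\begin{equation}\label{mod}
|\ip{z}{B_1}|+|\ip{z}{B_2}|\le K\eta,\qquad |x_1'|+|x_2'|\le K\|z\| .
\end{equation}

\smallskip
2. \emph{The conservation laws.} By Proposition \ref{crit},
\[
\cH[w]-\cH[B]=\tfrac12\cQ[z]+O(\|z\|^3),\qquad M[w]-M[B]=\ip{z}{B}+O(\|z\|^2).
\]
The left-hand sides do not depend on $t$. Comparing with $t=0$, we obtain
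\[
\cQ[z]\le C(\eta^2+\|z\|^3),\qquad |\ip{z}{B}|\le C(\eta+\|z\|^2).
\]
Inserting these bounds and \eqref{mod} into \eqref{Coer} gives
\[
\|z\|^2\le C_1(\eta^2+\|z\|^3),
\]
with $C_1\ge1$ independent of $\varepsilon$.

\smallskip
3. \emph{Conclusion.} Fix $\varepsilon\le1/(2C_1)$, and set $A_0:=\sqrt{2C_1}$ and $\eta_0:=\varepsilon/(2A_0)$. Then $\|z\|\le A_0\eta<\varepsilon/2$ for as long as $\bx(t)$ exists, and $|x_1'|+|x_2'|\le KA_0\eta$ by \eqref{mod}. On bounded time intervals, $(t,\bx(t))$ therefore stays in a compact subset of $\Omega$. So the solution of \eqref{ode} is global, and both estimates hold for all $t\in\R$.
\end{proof}

\end{document}
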